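\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}[1]{\boldsymbol{#1}}

\begin{document}

\begin{center}
{\large \bf Exact Scaling Laws for Classical Charge Exchange between\\
Excited Atoms and Fully Stripped Ions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We derive the scaling laws of the classical trajectory Monte Carlo (CTMC)
model from its equations of motion, for large ion charge $Z$. For hydrogen
and for highly excited helium we prove that the reduced cross sections for
capture, $(n',l')$--selective capture and ionization converge, and we find
their limits with no adjustable parameter. For helium in a fixed state,
including the first excited one, we prove that the cross sections are of
order $Z$, that levels of order $Z^{3/4}$ are populated, and that $l'$ has an
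explicit cutoff. The empirical $Z^{1.3}$ law for ionization cannot hold at
large $Z$. The limits and the lower bounds assume an arbitrarily small spread
in the initial binding energy.

\newpage

A bare nucleus in a fusion plasma becomes visible when it takes an electron
from an atom $A$ of a neutral beam,
\begin{equation}
A+X^{Z+}\to A^++X^{(Z-1)+}(n',l',m'),
\end{equation}
and then radiates. The high levels that emit visible light are fed to a large
extent by excited atoms, for which capture competes with ionization. Since
many initial and final states are involved, the data are usually condensed
into scaling laws.

Salasnich and Sattin [1] applied the CTMC method to the first excited state
of helium, for $3\le Z\le 8$. Their results follow the rules
\begin{equation}
n'_{max}=nZ^{3/4},\qquad \sigma_c=n^4Z\,\sigma_c'(E'),\qquad
\sigma_i=n^4Z^{1.3}\sigma_i'(E'). \label{emp}
\end{equation}
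Here $\sigma_c$ and $\sigma_i$ are the capture and ionization cross sections,
$1/(2n^2)$ is the initial binding energy in atomic units, and
$E'=n^2E/\sqrt Z$ is the reduced collision energy. The first two rules go back
to work on hydrogen [2,3], the third to work on lithium [4]. Later CTMC studies
gave fitted universal curves for state selective capture [5] and improved
initial ensembles [6]. These results are numerical and cover a finite range
of charges.

The analytical treatments known to us rest on models. Bohr and Lindhard [7]
introduced the picture in which the electron is first released by the field of
the ion and then captured if its energy relative to the ion is negative.
Knudsen, Haugen and Hvelplund [8] drew a universal capture scaling from it.
Decay and over--barrier models [9--11] prescribe a rate or a distance of
release, and one of them gives angular momentum distributions [12]. The
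critical fields of classical Stark orbits were computed by Banks and Leopold
[13] and have been used as an approximate criterion for ionization in slowly
varying fields [14].

In this work we prove that release followed by Kepler motion is the exact
behaviour of the classical model at large $Z$ and fixed $E'$. For hydrogenic
targets we also prove that the release occurs at the critical field of [13].
This determines the scaling functions as well as the exponents. No
trajectories are computed.

We take the nuclei infinitely heavy. The core rests at the origin and the ion
is at $\bv R=\bv b+\bv vt$, with $\bv b\perp\bv v$. From now on lengths are
measured in units of $n^2$ a.u. and times in units of $n^3$ a.u.; cross
sections remain in a.u. With $r=|\bv x|$, the electron has the Hamiltonian
\begin{equation}
h=H_0+U,\quad H_0=\frac{p^2}2+V,\quad V=-\frac{1+w(n^2r)}r,\quad
U=\frac ZR-\frac Z{|\bv x-\bv R|}.
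\end{equation}
For hydrogen $w=0$. For helium $w(s)=(1+0.4143s)e^{-2.499s}$, as in [1]. This
function is convex and decreasing, so in both cases
\begin{equation}
-2/r\le V\le-1/r,\qquad 0<V'\le 2/r^2,\qquad (rV)'\le\kappa=2.1\,n^2.
\label{V}
\end{equation}
Head--on collisions are continued by reflection, as usual. The electron is
{\it kept} if $r$ stays bounded as $t\to\infty$, {\it captured} if
$|\bv x-\bv R|$ stays bounded, and {\it ionized} otherwise.

The {\it microcanonical} ensemble, used in [1], has $H_0=-1/2$. A {\it smooth}
ensemble has density proportional to $\varphi(H_0)$, where $\varphi\ge0$ is a
fixed continuous function with compact support in $(-\infty,0)$. The support
may be as narrow as one likes. The reduced variables are
\begin{equation}
\bv u=\frac{\bv v}{Z^{1/4}},\qquad \bv\beta=\frac{\bv b}{\sqrt Z},\qquad
(\nu,\lambda,\mu)=\frac{(n',l',m')}{nZ^{3/4}} .
\end{equation}
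Here $-Z^2/(2n'^2)$, $l'$ and $m'$ are the final energy, angular momentum and
its component along $\bv v$, in a.u. and in the frame of the ion. One has
$E'=24.8\,u^2$ keV/amu. All limits are $Z\to\infty$ at fixed $u>0$. The motion
starts at any time $t_0$ such that $vt_0/\sqrt Z\to-\infty$.

The first result applies to the target of [1], for which $n\simeq1.79$.

\medskip
\noindent{\bf Theorem 1.} {\it Let $n$ be fixed.

(a) For the microcanonical ensemble, every $Z\ge1$ and every velocity,
\begin{equation}
\sigma_c+\sigma_i\le\pi n^4\,(8+17\sqrt Z)^2. \label{upper}
\end{equation}

(b) For either ensemble, $\limsup\sigma_c/(n^4Z)\le4\pi/u^4$. In any bounded
range of $\nu$, the captures that violate
\begin{equation}
\lambda\le\frac{2u\nu^2}{1+u^2\nu^2},\qquad \mu=0 \label{cut}
\end{equation}
by more than a fixed amount have cross section $o(Z)$.

(c) For a smooth ensemble there is $s_0>0$ such that
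$\liminf(\sigma_c+\sigma_i)/(n^4Z)\ge s_0$ for every $u$. For large $u$ this
bound holds for ionization alone. For small $u$ it holds for capture into a
fixed band $0<\nu_1\le\nu\le\nu_2<\infty$.}
\medskip

By (\ref{upper}), $\sigma_i/(n^4Z^{1.3})$ tends to zero at every energy. The
exponent $1.3$ may be a useful fit for light ions, but the asymptotic exponent
is $1$.

The second result involves the parabolic actions $I=(I_1,I_2,m)$ of a Kepler
orbit, with $N=I_1+I_2+|m|$. For $0<\theta<\pi/2$ and $q>0$ put
\begin{equation}
\begin{split}
A&=\frac1\pi\Big(\sin\theta-\theta\cos\theta-\frac13\sin^3\theta\Big),\\
B&=\frac1{2\pi}\int_0^\infty
\big[qs-(s+\cos^2\theta)(s+1)^2\big]_+^{1/2}\,\frac{ds}s ,
\end{split}\label{AB}
\end{equation}
where $[\;]_+$ is the positive part. We shall see that
\begin{equation}
I_1:I_2:|m|=A:B:\cos\theta,\qquad
f=(4/q)^3(A+B+\cos\theta)^4 \label{f}
\end{equation}
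defines a function $f$ of the ratios of the actions, and that $F_c=f/N^4$ is
the critical field. Let $\langle\;\rangle$ be the average with weight
$\varphi(-1/2N^2)\,dI_1dI_2dm$, and let $\Theta$ be the step function.

\medskip
\noindent{\bf Theorem 2.} {\it Take a smooth ensemble of hydrogen with any
$n$, or of helium with $n^2/\ln Z\to\infty$. Then
\begin{equation}
\frac{\sigma_c}{n^4Z}\to\pi\Big\langle\frac{\Theta(2\sqrt{F_c}-u^2)}{F_c}
\Big\rangle,\qquad
\frac{\sigma_i}{n^4Z}\to\pi\Big\langle\frac{\Theta(u^2-2\sqrt{F_c})}{F_c}
\Big\rangle . \label{tot}
\end{equation}
For $\nu_0,\lambda_0>0$, the cross section for capture with $\nu\le\nu_0$ and
$\lambda\le\lambda_0$ satisfies
\begin{equation}
\frac{\sigma_c(\nu_0,\lambda_0)}{n^4Z}\to
\pi\Big\langle\min\Big(\frac1{F_c},\frac{\lambda_0^2}{u^2}\Big)\,
\Theta\big(2\sqrt{F_c}-u^2-\nu_0^{-2}\big)\Big\rangle. \label{sel}
\end{equation}
The infimum and supremum of $f$ are
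\begin{equation}
f_-=\frac{2^{10}}{(3\pi)^4}\simeq0.1298,\qquad
f_+=\frac1{4\pi^4}\Big[\frac{\Gamma(1/4)\Gamma(3/2)}{\Gamma(7/4)}\Big]^4
\simeq0.3834. \label{fpm}
\end{equation}}

The numbers (\ref{fpm}) are the known critical fields of the two orbits lying
along the field [13]. To compare with (\ref{emp}), let $\varphi$ concentrate at
$-1/2$ after the limit. Then $F_c=f$ and the average is uniform over the
triangle $N=1$.

The reduced capture cross section equals $\pi\langle1/f\rangle$ for
$u^2<2\sqrt{f_-}$, that is below $E'=17.9$ keV/amu. It vanishes for
$u^2>2\sqrt{f_+}$, that is above $30.7$ keV/amu. Ionization is its exact
complement, since $\sigma_c+\sigma_i$ has a limit independent of $E'$.

An orbit with given $f$ feeds the level
\begin{equation}
n'=\frac{nZ^{3/4}}{\sqrt{2\sqrt f-u^2}} . \label{level}
\end{equation}
As $u\to0$ the coefficient of $nZ^{3/4}$ ranges from about $0.90$ to $1.18$,
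which explains the first rule in (\ref{emp}). The coefficient grows with
energy, and above $6$ keV/amu the whole limiting distribution lies beyond
$nZ^{3/4}$. At given $n'$ the population is proportional to $l'$ up to the
cutoff (\ref{cut}).

The plateau may be estimated by hand; this estimate is not part of the
theorem. By (\ref{f}), $1/f$ is about $7.71$, $2.61$, $4.81$ at the vertices of
the triangle, $5.97$, $6.80$, $4.15$ at the midpoints of the sides, and $5.90$
at the centre. The cubature rule with respective weights $1/20$, $2/15$, $9/20$
gives $\langle1/f\rangle\simeq5.7$, or
$\sigma_c+\sigma_i\simeq5.0\cdot10^{-16}n^4Z$ cm$^2$. The plateau of the CTMC
fit for ground state hydrogen [15] is $4.6\cdot10^{-16}Z$ cm$^2$. Release as
soon as the barrier opens would give $16$ in place of $5.7$.

\medskip
We turn to the proofs. The first step shows that a distant ion cannot remove
the electron.

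\medskip
\noindent{\bf Lemma 1.} {\it Let $R\ge D>\Lambda$ on a time interval, and let
$\Delta=6Z\Lambda D/(D-\Lambda)^3<2/\Lambda$. If $H_0\le-4/\Lambda$ at one
instant of the interval, then throughout it $r<\Lambda$ and $H_0$ stays within
$\Delta$ of its value at that instant.}

\smallskip
\noindent{\it Proof.} For $r<R$ the mean value theorem gives
\begin{equation}
|U|\le\frac{Zr}{(R-r)^2},\qquad
|\dot h|=|\partial_tU|\le\frac{2Zvr}{(R-r)^3}. \label{U}
\end{equation}
If $R$ is smallest on the interval at $t_1$, then $R^2\ge D^2+v^2(t-t_1)^2$, so
$\int v\,dt/R^3\le2/D^2$. While $r\le\Lambda$, the change of $H_0=h-U$ is
therefore at most
$2Z\Lambda/(D-\Lambda)^2+4Z\Lambda D/(D-\Lambda)^3\le\Delta$. Thus
$H_0<-2/\Lambda$, and by (\ref{V}) $r$ cannot reach $\Lambda$. $\square$
\medskip

For $\Lambda=8$ and $D=8+17\sqrt Z$ we have $\Delta\le1200/4913<1/4$. So the
microcanonical electron is kept whenever $b\ge D$, which proves Theorem 1(a).

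We now introduce slow variables,
\[
\eps=Z^{-1/4},\quad \tau=\eps t,\quad \bv\rho=\eps^2\bv R=\bv\beta+\bv u\tau,
\quad \bv X=\eps^2\bv x,\quad \bv y=\bv X-\bv\rho .
\]
The force of the ion on the electron is $-\bv y/y^3$. At the core it equals
$\bv F(\tau)=\bv\rho/\rho^3$, of size $F=\rho^{-2}$. With primes on $\bv X$ and
$\bv y$ denoting $d/d\tau$,
\begin{equation}
\bv y'=\eps\bv p-\bv u,\qquad \bv y''=-\bv y/y^3-\nabla V,\qquad
|\nabla V|\le2\eps^4/X^2. \label{slow}
\end{equation}
The reduced energy in the frame of the ion is $e=|\bv y'|^2/2-1/y+\eps^2V$, and
$de/d\tau=\bv u\cdot\nabla V$. For a captured electron $e\to-1/(2\nu^2)$ and
$|\bv y\times\bv y'|\to\lambda$.

Fix $L\ge8$ such that $H_0\le-4/L$ initially. By Lemma 1, for large $Z$ we have
$r<L$ until $\rho$ falls to $2L$, and the electron is kept if $\beta\ge2L$.
Fix $\beta_0>0$ and $T$ with $uT>2L+320/u^2$, and let $\beta_0\le\beta\le2L$.
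The constants in the next lemma do not depend on $Z$, $n$, $\beta$ or the
trajectory.

\medskip
\noindent{\bf Lemma 2.} {\it For large $Z$ each trajectory has a release time
$\tau_*\in[-T,T]\cup\{\infty\}$ with the following properties.

(i) $r+|h|\le C$ for $-T\le\tau\le\min(\tau_*,T)$.

(ii) If $\tau_*$ is finite, the electron afterwards spends a slow time
$O(\eps)$ in any fixed ball $r\le{\rm const}$, and $e$ tends to
\begin{equation}
e_\infty=u^2/2-1/\rho_*+O(\eps),\qquad \rho_*=\rho(\tau_*). \label{efin}
\end{equation}
The electron is captured if $e_\infty<0$ and ionized otherwise. If $e_\infty$
is below a fixed negative number, then $\bv y\times\bv y'$ tends to
$\bv\beta\times\bv u+O(\eps)$.

(iii) If $\tau_*=\infty$, the electron is not captured.}

\smallskip
\noindent{\it Proof.} Choose $c_0>0$ with $F\ge4c_0$ for $|\tau|\le T$, and
$r_0\ge L$ with $2/r_0^2\le c_0$. An {\it excursion} is a maximal time interval
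on which $r>r_0$. Suppose that one begins at $t_1$, with $|\eps t_1|\le T$ and
speed $p_1\le\eps^{-1/2}$, and put $s=t-t_1$. While $X\le\beta_0/2$ the force
is bounded, so $r\le r_0+p_1s+Cs^2$. Hence there is a fixed $\delta>0$ such
that, during the excursion and for $s\le\delta/\eps$, the condition
$X\le\beta_0/2$ persists and the force of the ion is within $c_0$ of
$\bv F(\eps t_1)$. The coordinate $z$ along $\bv F(\eps t_1)$ then obeys
$\ddot z\ge2c_0$, so
\begin{equation}
r\ge z\ge-r_0-p_1s+c_0s^2. \label{fall}
\end{equation}

Let $\tau_*$ be the slow time at which the first excursion longer than
$\delta/\eps$ begins, or $\infty$ if none begins in $[-T,T]$. By (\ref{fall})
an earlier excursion lasts at most $C(1+p_1)$. On it
$r\le C(1+p_1^2)\le C(1+|h(t_1)|)$. Up to $\min(\tau_*,T)$, (\ref{U}) thus
gives
\[
|dh/d\tau|\le C\big(1+\max_{[-T,\tau]}|h|\big).
\]
Lemma 1 bounds $h$ at $-T$, and Gronwall's inequality bounds it afterwards. By
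continuity this also justifies the assumption $p_1\le\eps^{-1/2}$. We have
proved (i).

Let $\tau_*$ be finite. At that time $\bv y=-\bv\rho+O(\eps^2)$ and
$\bv y'=-\bv u+O(\eps)$. Let $\bv y_K$ be the Kepler orbit with the exact data
$-\bv\rho(\tau_*)$, $-\bv u$. Its energy is $e_*=u^2/2-1/\rho_*$ and its
angular momentum is $\bv\beta\times\bv u$, so it stays a fixed distance from
the ion. On $[\tau_*,\tau_*+\delta]$, (\ref{fall}) and $r\ge r_0$ give
$\int|\nabla V|\,d\tau=O(\eps)$. By (\ref{slow}), $\bv y-\bv y_K$ and its
derivative are $O(\eps)$ there.

The orbit $\bv y_K$ lies on a nondegenerate conic. The core moves along the
tangent line $-\bv\rho(\tau)$ and is at the point of contact only at $\tau_*$.
Therefore the two never meet again. By compactness their distance is bounded
below on $[\tau_*+\delta,T_1]$ for any fixed $T_1$, and the $O(\eps)$ estimate
extends to $T_1$.

For later times, choose a fixed $k\in(0,u^2/2)$ with $e_*\le u^2/2-3k$. As long
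as $e\le e_*+k/2$ and $X\ge1$, the speed $|\bv y'|$ is at most
$u_1=\sqrt{u^2-2k}$ wherever $y\ge1/k$. The same speed bound holds on
$\bv y_K$. Hence $y\le C_1+u_1(\tau+T)$, with $C_1$ independent of $T_1$. Take
$T_1$ so large that this implies $X\ge(u-u_1)\tau/2\ge2$ for $\tau\ge T_1$.
Then $|de/d\tau|\le C\eps^4/\tau^2$, so both conditions persist for ever. This
proves (\ref{efin}) and $X\to\infty$. With (\ref{fall}) it also proves the
claim about fixed balls.

If $e_\infty<0$, then $y$ is bounded. If $e_\infty$ is below a fixed negative
number, the bound is uniform and the torque after $T_1$ is
$O(\eps^4/\tau^2)$. If $e_\infty\ge0$, a bounded $y$ would satisfy
$(y^2/2)''=2e_\infty+1/y+o(1)\ge{\rm const}>0$ at late times, which is
impossible. This completes (ii).

Finally let $\tau_*=\infty$. For $\tau\ge T$, and while $X\le\rho/2$,
(\ref{U}) gives $|\eps^2U|\le2/\rho$ and $|\eps^2dh/d\tau|\le8u/\rho^2$. By
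(i), wherever $X\ge1$ we get $|\bv X'|^2\le20/(uT)+o(1)<u^2/16$. So
$X\le1+u(\tau-T)/4\le\rho/4$ for ever, and $y\to\infty$. $\square$
\medskip

Theorem 1(b) follows. A captured electron with $\beta\ge\beta_0$ has
$\beta\le\rho_*$ and $2/\rho_*=u^2+\nu^{-2}+O(\eps)$. In particular
$\beta\le2/u^2+O(\eps)$. For bounded $\nu$ it also has
$\lambda=u\beta+O(\eps)$ and $\mu=O(\eps)$. The range $\beta<\beta_0$
contributes at most $\pi\beta_0^2n^4Z$, and $\beta_0$ is arbitrary.

It remains to find when the release occurs. We use Liouville's theorem, in the
spirit of the adiabatic theorems of Anosov and Kasuga [16]. Fix $\beta>0$ and a
smooth ensemble. The phase space density $\psi_\eps(\tau,\bv x,\bv p)$ is
bounded by its initial maximum. From any sequence $Z\to\infty$ we can thus
extract a subsequence along which $\psi_\eps$ has a weak--$*$ limit $\psi$ in
$L^\infty(\mathbb R^7)$ and ${\rm Prob}(\tau_*>\tau)$ has a pointwise limit
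$S(\tau)$. Define the frozen Hamiltonian
\[
H_\tau=p^2/2+V_\infty-\bv F(\tau)\cdot\bv x ,
\]
where $V_\infty=V$ in Theorem 1 and $V_\infty=-1/r$ in Theorem 2. Let $z$ and
$m$ be the components of position and angular momentum along $\bv F$.

\medskip
\noindent{\bf Lemma 3.} {\it For almost every $\tau$, the density
$\psi(\tau,\cdot)$ is invariant under the flow of $H_\tau$ and is carried by
orbits on which $r$ is bounded in both directions of time. For almost every
$|\tau|<T$ its mass is $S(\tau)$.}

\smallskip
\noindent{\it Proof.} By Lemma 2(i), the unreleased electrons lie in a set
$K=\{r\le C,\ p^2/2\le C+2/r\}$ of finite volume. By Lemma 2(ii), the released
ones contribute $O(\eps)$ to the integral of $\psi_\eps$ over $(-T,T)\times K$.
Both facts remain true if $C$ is increased. So $\psi$ vanishes outside $K$ and
has mass $S$. For smooth $\Psi$ with compact support in $r>0$, Liouville's
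equation reads
\begin{equation}
\int\psi_\eps\big(\partial_\tau\Psi+\eps^{-1}\{\Psi,h\}\big)
\,d\tau\,d\bv x\,d\bv p=0. \label{liou}
\end{equation}
Multiplying by $\eps$ and passing to the limit gives $\{\psi,H_\tau\}=0$. On
the set $m\ne0$, which has full measure, the flow of $H_\tau$ is smooth and
complete. So $\psi$ is invariant, and almost every orbit that carries it stays
in $K$. Since $\psi$ does not depend on $T$, this holds for almost all $\tau$.
$\square$
\medskip

To prove Theorem 1(c) we locate the bounded orbits; integrability is not
needed. Let $W$ be the value of $H_\tau$, let $\xi=r+z$, and put
$G=r\dot\xi=\bv x\cdot\bv p+rp_z$. The smallest eigenvalue of the quadratic
form $\dot rp_z$ in $\bv p$ is $(z/r-1)/2$. Therefore
\[
\dot G=p^2+\dot rp_z+(F-V')\xi
\ge\frac\xi r\Big[\frac{p^2}2+Fr-rV'\Big]
\ge\frac\xi r\,(W+F\xi-\kappa).
\]
Suppose that $\xi>0$ and $W+F\xi>\kappa$ at a point of a bounded orbit.
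Reversing time if necessary, we may assume $G\ge0$ there. Then $\xi$ increases
and $\dot G$ stays above a positive constant, so $\xi\to\infty$, a
contradiction. Since $W+F\xi=p^2/2+V+Fr$, the density $\psi$ is carried by
\[
p^2/2-2/r+Fr\le\kappa .
\]
Rescaling $r$ by $F^{-1/2}$ and $p$ by $F^{1/4}$ shows that this set has volume
$O(F^{-3/4})$ for $F\ge1$. Thus $S\le C_2\rho^{3/2}$ almost everywhere on
$\rho\le1$, with $C_2$ depending only on $n$ and $\varphi$.

Choose $\rho_0\le1/2$ with $C_2(2\rho_0)^{3/2}\le1/2$. For $0<\beta<\rho_0$,
the electron is then released on the way in, at $\rho_0\le\rho_*\le2L$, with
probability at least $1/2-o(1)$. Fatou's lemma gives the bound with
$s_0=\pi\rho_0^2/2$. By (\ref{efin}), these electrons are all ionized if
$u^2>2/\rho_0$. If $u^2<1/(2L)$ they are all captured, with
$1/(3L)\le\nu^{-2}\le3/\rho_0$. This completes Theorem 1.

\medskip
For Theorem 2 the frozen problem separates in $\xi=r+z$ and $\eta=r-z$ [17].
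With separation constant $g$, one has $4\xi^2p_\xi^2=P(\xi)$ and
$4\eta^2p_\eta^2=Q(\eta)$, where
\begin{equation}
P(s)=Fs^3+2Ws^2+4gs-m^2,\qquad Q(\eta)=P(-\eta)+4\eta .
\end{equation}
Apart from a null set, the bounded orbits lie on {\it regular tori}. On these
$m\ne0$, the cubic $P$ has roots $0<\xi_1<\xi_2<\xi_3$, the coordinate $\xi$
moves in the well $[\xi_1,\xi_2]$, and $\eta$ moves between the two positive
roots $\eta_1<\eta_2$ of $Q$. The actions are $m$ and
\begin{equation}
I_1=\frac1{2\pi}\int_{\xi_1}^{\xi_2}\frac{\sqrt P}\xi\,d\xi,\qquad
I_2=\frac1{2\pi}\int_{\eta_1}^{\eta_2}\frac{\sqrt Q}\eta\,d\eta . \label{act}
\end{equation}

\noindent{\bf Lemma 4.} {\it Let $I_1,I_2>0$ and $m\ne0$. A regular torus with
actions $I$ exists exactly when $F<F_c(I)=f/N^4$, with $f$ given by (\ref{f}).
It is unique and depends analytically on $(I,F)$. The bounds of $f$ are
(\ref{fpm}).}

\smallskip
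\noindent{\it Proof.} Take $m>0$ and fix $m$, $F$, $I_2$. The action $I_2$
increases with $W$, and it decreases from $\infty$ to $0$ as $g$ increases. So
its value defines an increasing function $g(W)$. Along this curve $P(s)$
increases with $W$ for each $s>0$.

If two values of $W$ are regular, the well of the smaller lies inside the well
of the larger. Indeed, it cannot lie beyond the third root of the larger,
because both products $\xi_1\xi_2\xi_3$ equal $m^2/F$. The signs of $P$ then
show that all intermediate values are regular. So the regular values form an
open interval, on which $dI_1/dW>0$. This gives uniqueness and, by the implicit
function theorem, analyticity.

The interval is bounded: regularity requires $W<0$ and $g>0$, and hence
$I_2<(-2W)^{-1/2}$. At its lower end $\xi_1=\xi_2$ and $I_1=0$. At its upper
end $I_1$ takes a value $\Phi(I_2,m,F)$, and
\begin{equation}
P=F(s-a)(s-c)^2,\qquad a=m^2/(Fc^2)<c. \label{crit}
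\end{equation}
At fixed $m$ and $F$ this family satisfies
\begin{equation}
\partial_cP=-2(1-a/c)\,s(s-c),\qquad
\partial_cQ=-2(1-a/c)\,\eta(\eta+c)<0. \label{dc}
\end{equation}
Lowering $W$ slightly from any point (\ref{crit}) with $I_2>0$ gives a regular
torus. So the interval is nonempty exactly when $I_2<J(m,F)$, where $J$ is the
value of $I_2$ at $a=c$. There $Q=4\eta-(F^{1/3}\eta+m^{2/3})^3$. Thus $J$
decreases with $F$ and vanishes for large $F$. Also $\Phi\to0$ as
$J\downarrow I_2$.

Next vary $F$ in (\ref{crit}) at fixed $I_2$ and $m$. The derivative $dP/dF$ is
a monic cubic in $s$ that vanishes at $0$ and at $c$. Since $I_2$ is fixed,
$dQ/dF$ vanishes at some $\eta_0>0$. Hence $dP/dF=s(s-c)(s+\eta_0)$, which is
negative in the well, and $\partial_F\Phi<0$.

The torus $I$ exists for small $F$, by continuation from the Kepler problem.
It therefore exists on an interval $(0,F_c)$, where $F_c$ is the unique
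solution of $\Phi=I_1$. Put $a=c\cos^2\theta$ and $q=4/(Fc^2)$ in (\ref{crit}).
Then (\ref{act}) gives $(I_1,I_2,m)=\sqrt F\,c^{3/2}(A,B,\cos\theta)$, which is
(\ref{f}).

To bound $f$, set $F=1$ in (\ref{crit}), so that $f=N^4$. Write
$Q=(\eta-\eta_1)(\eta_2-\eta)(\eta+\eta_3)$. Let a bar denote the average with
weight $[(\eta-\eta_1)(\eta_2-\eta)]^{-1/2}$. Then $\eta\le2\bar\eta$ and
$\eta_3=a+2c+2\bar\eta$. By (\ref{dc}), at fixed $m$,
\[
\partial_cN=\Big(1-\frac ac\Big)\Big[\frac{\sqrt{c-a}}\pi
-\frac12\,\overline{(\eta+c)(\eta+\eta_3)^{-1/2}}\,\Big]<0,
\]
because the average is at least
$(\bar\eta+c)(4\bar\eta+2c+a)^{-1/2}\ge\sqrt{(c-a)/2}$. So $N$ is largest on
the edge $I_1=0$ and smallest on the edge $I_2=0$.

On the first edge $a=c$ and $m=c^{3/2}$. Put $\eta=cs$,
$d^2=\eta_3/c=3+2\bar s$ and $M=(s+1)^2/s$. Then
\[
\frac{dN}{dc}=\frac{3\sqrt c}4\Big[2-\overline{M(s+d^2)^{-1/2}}\,\Big].
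\]
From $\eta_1\eta_2\eta_3=c^3$ we get $\overline{1/s}=d$. Hence $\bar s\ge1/d$,
so $\bar s\ge1/2$ and $d\ge2$. Also $\bar M=\bar s+2+d=(d+1)^2/2$, and
$\overline{sM}\le\frac32\bar s^2+2\bar s+1\le\frac32\bar s\bar M$. By Jensen's
inequality with weight $M$, the average in the bracket is at least
$(d+1)^2/\sqrt{7d^2-9}$, which exceeds $2$ for $d\ge2$. So the supremum of $N$
is its limit at $c=0$, namely
$(2\pi)^{-1}\int_0^2[(4-\eta^2)/\eta]^{1/2}d\eta=f_+^{1/4}$.

On the second edge $Q$ has a double root $\eta=c\zeta$, with
$\cos^2\theta=2\zeta^2/(1-\zeta)$, $q=(1+\zeta)^3/(1-\zeta)$ and $0<\zeta<1/2$.
Along this edge $dP/dm$ is a quadratic with roots $c$ and $-c\zeta$ and constant
term $-2m$. Differentiating (\ref{act}) gives
\[
\frac{dN}{dm}=1-\frac1\pi\Big(\theta+\frac{\sin\theta\cos\theta}\zeta\Big),
\qquad
\Big(\frac{\sin\theta\cos\theta}\zeta\Big)^2
=\frac94-\frac{(1-5\zeta)^2}{4(1-\zeta)^2}.
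\]
Since $\pi/2+3/2<\pi$, $N$ increases with $m$. Its infimum is the limit
$\theta\to\pi/2$, $q\to1$, where (\ref{f}) gives $f_-$. $\square$
\medskip

We can now identify $\psi$ under the hypotheses of Theorem 2. The energy of a
torus is analytic up to $F=0$, with the classical Stark expansion [17]
\[
W=-\frac1{2N^2}-\frac32FNI_e-\frac{F^2N^4}{16}\big(17N^2-3I_e^2-9m^2\big)
+O(F^3),
\]
where $I_e=I_1-I_2$. For $m\ne0$ the frequencies $\partial_NW$,
$\partial_{I_e}W$, $\partial_mW$ begin at the orders $F^0$, $F^1$, $F^2$. At
fixed $I$, each integer relation among them therefore holds only at isolated
values of $F$. So the frozen flow is ergodic on the torus for almost every
$(I,\tau)$. By Lemmas 3 and 4, $\psi$ is a function $\psi(I,\tau)$ on the open
set $\Omega=\{F(\tau)<F_c(I)\}$, and it vanishes almost everywhere off the
regular tori.

In (\ref{liou}) take $\Psi=\chi(I(\bv x,\bv p,\tau),\tau)$, with $\chi$ smooth
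and compactly supported in $\Omega$. Then $\{\Psi,H_\tau\}=0$. On the support
of $\Psi$ the force of the ion differs from $\bv F$ by $O(\eps^2)$. The force
due to $w$ is $O(e^{-{\rm const}\cdot n^2})$ there, which is also $O(\eps^2)$
when $n^2/\ln Z\to\infty$. Hence $\eps^{-1}\{\Psi,h\}\to0$, and
\begin{equation}
\int\psi\,\big(\partial_\tau\chi+\nabla_I\chi\cdot\partial_\tau I\big)
\,d\tau\,d\bv x\,d\bv p=0. \label{transport}
\end{equation}
Here $\partial_\tau I$ is taken at fixed $(\bv x,\bv p)$ and includes the
rotation of the field. Its average over a torus is zero. To see this, express
$(\bv x,\bv p)$ through actions and angles $\vartheta_j$, and differentiate
$\oint\bv p\cdot\partial_{\vartheta_j}\bv x\,d\vartheta_j=2\pi I_j$ with respect
to $\tau$ at fixed $I$. An integration by parts gives
\[
0=\oint\big(\partial_\tau\bv p\cdot\partial_{\vartheta_j}\bv x
-\partial_\tau\bv x\cdot\partial_{\vartheta_j}\bv p\big)\,d\vartheta_j
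=-\oint\partial_\tau I_j\,d\vartheta_j ,
\]
since $\partial_{\vartheta_j}$ is the Hamiltonian vector field of $I_j$. Thus
(\ref{transport}) says that $\partial_\tau\psi(I,\tau)=0$ in $\Omega$.

Put $\rho_c=F_c^{-1/2}$, so that $\Omega=\{\rho(\tau)>\rho_c\}$. Every point of
$\Omega$ with $\tau<0$, and every point with $\rho_c<\beta$, is joined to
$\tau=-\infty$ within $\Omega$ at fixed $I$. For large negative $\tau$ and
large $Z$, the value of $H_0$ on the torus $I$ is close to $-1/(2N^2)$,
uniformly on compact sets of actions. By Lemma 1, applied backwards in time,
the initial energy differs from it by $O(\rho^{-2})$. The density is constant
along trajectories and $\varphi$ is continuous. Therefore, at all these points,
\begin{equation}
\psi(I,\tau)=C_\varphi\,\varphi(-1/2N^2). \label{psi}
\end{equation}
Here $C_\varphi$ normalizes the hydrogen ensemble; the normalization for helium
tends to it by (\ref{V}) and dominated convergence.

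Lemma 3 now gives $S(\tau)=\langle\Theta(\rho(\tau)-\rho_c)\rangle$ for
$-T<\tau<0$. The distribution of $\rho_c=N^2/\sqrt f$ has no atoms, since $N$
has a density and is independent of $f$. So in the limit a fraction
$\langle\Theta(\rho_c-\beta)\rangle$ of the electrons is released on the way
in, with $\rho_*$ distributed as $\rho_c$ restricted to $\rho_c>\beta$. This
argument needs no analysis of the motion near the separatrix.

The remaining fraction is kept. Indeed, (\ref{psi}) holds for all $\tau$ on the
tori with $\rho_c<\beta$. For large positive $\tau$, all but an arbitrarily
small part of their mass has $H_0\le p^2/2-1/r\le-2/L$, and Lemma 1 with
$\Lambda=2L$ applies to the rest of the collision.

These conclusions do not depend on the subsequence. By Lemma 2, the released
electrons have in the limit $e_\infty=u^2/2-\sqrt{F_c}$ and, if captured,
$\lambda=u\beta$. We integrate the probabilities with weight
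$2\pi n^4Z\beta\,d\beta$ over $0<\beta<2L$, using dominated convergence. The
ranges $\beta<\rho_c$ and $\beta<\min(\rho_c,\lambda_0/u)$ give (\ref{tot}) and
(\ref{sel}). This completes Theorem 2.

\medskip
In summary, the capture scalings in (\ref{emp}) follow from the classical
equations of motion, the ionization exponent must be replaced by $1$ at large
charge, and for hydrogen and highly excited helium the limiting cross sections
are the quadratures (\ref{tot}) and (\ref{sel}). For the first excited state of
helium we have obtained the exponents and the cutoff (\ref{cut}), but not the
limiting curves, because the core spoils the separability of the Stark problem.
We have no rate of convergence in Theorem 2, so its accuracy for light ions
remains to be tested. All the results concern the classical model with a
straight ion path, which omits tunnelling and nuclear recoil.

\parindent=0pt
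\section*{References}

[1] L. Salasnich and F. Sattin: {\it Charge Exchange Processes between Excited
Helium and Fully Stripped Ions}, preprint DFPD/94/TH/57 (1994)

[2] R.E. Olson: {\it J. Phys.} B {\bf 13}, 483 (1980); {\it Phys. Rev.} A
{\bf 24}, 1726 (1981)

[3] R.K. Janev: {\it Phys. Lett.} A {\bf 160}, 67 (1991)

[4] J. Schweinzer, D. Wutte and H.P. Winter: {\it J. Phys.} B {\bf 27}, 137
(1994)

[5] K.R. Cornelius, K. Wojtkowski and R.E. Olson: {\it J. Phys.} B {\bf 33},
2017 (2000)

[6] C. Illescas and A. Riera: {\it Phys. Rev.} A {\bf 60}, 4546 (1999);
N.D. Cariatore, S. Otranto and R.E. Olson: {\it Phys. Rev.} A {\bf 91}, 042709
(2015)

[7] N. Bohr and J. Lindhard: {\it K. Dan. Vidensk. Selsk. Mat. Fys. Medd.}
{\bf 28}, no. 7 (1954)

[8] H. Knudsen, H.K. Haugen and P. Hvelplund: {\it Phys. Rev.} A {\bf 23}, 597
(1981)

[9] T.P. Grozdanov: {\it J. Phys.} B {\bf 13}, 3835 (1980); R.K. Janev,
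C.J. Joachain and N.N. Nedeljkovi\'c: {\it Phys. Lett.} A {\bf 100}, 21 (1984)

[10] A. Niehaus: {\it J. Phys.} B {\bf 19}, 2925 (1986)

[11] V.N. Ostrovsky: {\it J. Phys.} B {\bf 28}, 3901 (1995); F. Sattin:
arXiv:physics/0001008 (2000)

[12] J. Burgd\"orfer, R. Morgenstern and A. Niehaus: {\it J. Phys.} B {\bf 19},
L507 (1986)

[13] D. Banks and J.G. Leopold: {\it J. Phys.} B {\bf 11}, 37 and 2833 (1978)

[14] D. Richards: arXiv:quant-ph/0403139 (2004)

[15] R.E. Olson {\it et al.}: {\it Phys. Rev. Lett.} {\bf 41}, 163 (1978)

[16] D.V. Anosov: {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 24}, 721 (1960);
T. Kasuga: {\it Proc. Japan Acad.} {\bf 37}, 366 (1961)

[17] P.S. Epstein: {\it Ann. Phys. (Leipzig)} {\bf 50}, 489 and {\bf 51}, 168
(1916). The expansion is the large quantum number form of the one in
L.D. Landau and E.M. Lifshitz: {\it Quantum Mechanics}, \S 77 (Pergamon,
Oxford, 1977)

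\end{document}
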